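# A short proof of the rate region for two-way source coding with a helper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Permuter, Steinberg and Weissman on two-way source coding with a common helper, including its cardinality bounds. Each rate is written as the receiver's uncertainty about an auxiliary variable minus the sender's. In the converse, one factorization gives the users' Markov chains, and their rates then telescope. In the direct part, the same differences are mean log-likelihood ratios, and the error analysis is a ratio of two areas. We use only basic properties of entropy, the weak law of large numbers, linear algebra and compactness.

## 1. The theorem

All alphabets are finite and logarithms are to base 2. The notation $A-B-C$ means that $A$ and $C$ are independent given $B$. Conditional pmfs are chosen arbitrarily on conditions of probability zero.

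Let $(X_i,Y_i,Z_i)$ be i.i.d. with pmf $p(x,y,z)=p(x,z)p(y|x)$, so that $Y-X-Z$. User X observes $X^n$, User Z observes $Z^n$, and the helper observes $Y^n$. A *code* consists of three messages
$$T_1=f_1(Y^n),\qquad T_2=f_2(Z^n,T_1),\qquad T_3=f_3(X^n,T_1,T_2),$$
with $T_k\in[M_k]=\{1,\dots,M_k\}$, and two reconstructions
$$\hat Z^n=g_2(X^n,T_1,T_2),\qquad \hat X^n=g_3(Z^n,T_1,T_3).$$
Its distortions are $\frac1n\sum_i\mathbb E\,d_x(X_i,\hat X_i)$ and $\frac1n\sum_i\mathbb E\,d_z(Z_i,\hat Z_i)$, where $d_x,d_z$ take values in $[0,\infty)$.

A triple $(R_1,R_2,R_3)$ is *achievable at* $(D_x,D_z)$ if, for every $\varepsilon>0$ and all large $n$, some code with $M_k\le 2^{nR_k}$ has distortions at most $D_x+\varepsilon$ and $D_z+\varepsilon$. Let $\mathcal R^O(D_x,D_z)$ be the closure of the set of these triples.

A *test channel* is a pmf
$$p(x,y,z)\,p(u|y)\,p(v|u,z)\,p(w|u,v,x)\tag{1}$$
together with functions $\hat x(u,w,z)$ and $\hat z(u,v,x)$. Its five *costs* are
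$$r_1=I(Y;U|Z),\qquad r_2=I(Z;V|U,X),\qquad r_3=I(X;W|U,V,Z),$$
$$\Delta_x=\mathbb E\,d_x(X,\hat x(U,W,Z)),\qquad \Delta_z=\mathbb E\,d_z(Z,\hat z(U,V,X)).$$

**Theorem** (Permuter, Steinberg and Weissman [1]). *A triple $(R_1,R_2,R_3)$ lies in $\mathcal R^O(D_x,D_z)$ if and only if some test channel satisfies*
$$(r_1,r_2,r_3,\Delta_x,\Delta_z)\le(R_1,R_2,R_3,D_x,D_z)$$
*coordinatewise. The test channel can be chosen with*
$$|\mathcal U|\le|\mathcal Y|+4,\qquad |\mathcal V|\le|\mathcal U||\mathcal Z|+3,\qquad |\mathcal W|\le|\mathcal U||\mathcal V||\mathcal X|+1.\tag{2}$$

This is Theorem 1 of [1], with the bounds of its Lemma 2. We use the numbering of the arXiv version. Display (5) there interchanges $V$ and $W$ by a misprint. We follow the sentence preceding that display, which agrees with the coding scheme of [1].

Both halves of the proof use the following form of the rates, which is immediate from (1):
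$$\begin{aligned}
r_1&=H(U|Z)-H(U|Y),\\
r_2&=H(V|U,X)-H(V|U,Z),\\
r_3&=H(W|U,V,Z)-H(W|U,V,X).
\end{aligned}\tag{3}$$

## 2. Earlier proofs and what is new

**Earlier proofs.** Kaspi [2] solved the problem without a helper; see also Ma and Ishwar [3].

With a helper, the only converse I know is that of [1]. It develops a graph criterion for conditional independence and imports two rate bounds and a decoder argument from a one-way special case. It then checks six more graphs and compares the region with an enlarged one. The users' rates come from chain rules in opposite directions, each requiring a further Markov relation.

The direct part is outlined in [1] as three successive Wyner–Ziv codes. Rey Vega, Piantanida and Hero [4] recover it from a general three-terminal inner bound proved by typicality and binning. The shortest route I know through existing tools is repeated use of the Poisson matching lemma of Li and Anantharam [5]. See [6] for a network version and [7] for a rejection-sampling version.

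**What is new.** The contribution is the proof, which simplifies both the converse of [1] and the matching-lemma route.

1. The users' two rate bounds are the same telescoping sum, read in opposite directions. They need no Markov relations beyond those that define a test channel.
2. One factorization (Lemma 1) gives the users' Markov relations and both single-letter decoders. No graph criterion, special case or enlarged region is needed.
3. One comparison of areas (Lemma 2) gives a fixed-length code for two receivers at once. Its bound holds for each outcome separately, so the three stages combine by multiplication. No covering, packing or Markov lemma is needed, and there is no Poisson process or integral to evaluate.

**Borrowed ideas.** The choice of $U$, and the observation that only two marginals matter, come from [1]. Lemma 1 is a form of the rectangle property of protocols [2, 8, 9]. Telescoping along hybrid sequences also underlies Csiszár's sum identity; see Kramer [10]. Lemma 2 combines the correlated sampling of Broder, Kleinberg–Tardos and Holenstein (see [11]) with the enlarged receiver region of [8] and the random label of [5]. Section 5 is the usual Carathéodory argument in perturbation form (compare [12]). No result from these papers is assumed below.

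## 3. Converse

**Proposition A.** *Every code yields a test channel with $r_k\le\frac1n\log M_k$ for $k=1,2,3$, and with distortions at most those of the code.*

Fix a code. Write $T^k=(T_1,\dots,T_k)$ and
$$C_j=(X_1,\dots,X_j,Z_{j+1},\dots,Z_n),\qquad 0\le j\le n.$$

**Lemma 1.** *For all $j$ and $k$, we have $(X^n,Y^n)-(T^k,C_j)-Z^n$.*

*Proof.* For fixed $t^k$,
$$P(x^n,y^n,z^n,t^k)=a(x^n,y^n)\,b(z^n)\prod_{i=1}^n p(x_i,z_i).$$
Here $a$ is $\prod_i p(y_i|x_i)$ times the indicators of $t_1=f_1(y^n)$ and $t_3=f_3(x^n,t_1,t_2)$, and $b$ is the indicator of $t_2=f_2(z^n,t_1)$. Indicators of messages after the $k$th are omitted.

Fixing $C_j$ fixes one argument of every factor $p(x_i,z_i)$. The conditional pmf is therefore a function of $(x^n,y^n)$ times a function of $z^n$. ∎

*Proof of Proposition A.* Let $Q$ be uniform on $[n]$ and independent of the sources. Put
$$(X,Y,Z)=(X_Q,Y_Q,Z_Q),\qquad U=(Q,T_1,X^{Q-1},Z_{Q+1}^n),\qquad V=T_2,\qquad W=(T_2,T_3),$$
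and let $P$ denote their joint law.

The triple $(X,Y,Z)$ has the source law and is independent of the collection formed by $Q$ and the other $n-1$ source triples. Since $U$ is a function of that collection and $Y$,
$$U-Y-(X,Z).\tag{4}$$

Given $Q=i$,
$$(U,Z)\text{ is }(T_1,C_{i-1}),\qquad (U,X)\text{ is }(T_1,C_i).\tag{5}$$
Each user's message and reconstruction are functions of that user's source and the preceding messages. So Lemma 1, with $(k,j)=(1,i-1)$, $(2,i)$ and $(3,i-1)$ respectively, gives
$$V-(U,Z)-X,\qquad (W,\hat Z_Q)-(U,V,X)-Z,\qquad \hat X_Q-(U,W,Z)-X.\tag{6}$$

*The test channel.* Take the pmf
$$p(x,y,z)\,P(u|y)\,P(v|u,z)\,P(w|u,v,x).$$
By (4), it agrees with $P$ on $(X,Y,Z,U)$. Summing over $y$ and using the first two chains in (6) shows that it also agrees with $P$ on $(X,Z,U,V,W)$. Each cost, and each entropy in (3), depends on just one of these two marginals. We may therefore compute them all under $P$.

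*Distortions.* Given $(U,V,X)=(u,v,x)$, the variable $\hat Z_Q$ is independent of $Z$ by (6). Its conditional expected distortion is thus a weighted average of $\mathbb E[d_z(Z,c)\mid u,v,x]$ over constants $c$. Let $\hat z(u,v,x)$ be the best constant. Then $\Delta_z\le\mathbb E\,d_z(Z_Q,\hat Z_Q)$, which is the distortion of the code. The third chain in (6) gives $\hat x(u,w,z)$ in the same way.

*The users' rates.* By (3) and (5), both sums below telescope:
$$\begin{aligned}
nr_2&=\sum_{i=1}^n\big[H(T_2|T_1,C_i)-H(T_2|T_1,C_{i-1})\big]\le H(T_2|T_1,C_n)\le\log M_2,\\
nr_3&=\sum_{i=1}^n\big[H(T_3|T^2,C_{i-1})-H(T_3|T^2,C_i)\big]\le H(T_3|T^2,C_0)\le\log M_3.
\end{aligned}$$

*The helper's rate.* We enlarge both arguments of the mutual information, then use the independence of the source triples and the chain rule:
$$\begin{aligned}
nr_1&=\sum_{i=1}^n I(Y_i;T_1,X^{i-1},Z_{i+1}^n\mid Z_i)\\
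&\le\sum_{i=1}^n I(X_i,Y_i;T_1,X^{i-1},Y^{i-1},Z^n\mid Z_i)\\
&=\sum_{i=1}^n I(X_i,Y_i;T_1\mid X^{i-1},Y^{i-1},Z^n)\\
&=I(X^n,Y^n;T_1\mid Z^n)\le\log M_1.\qquad\blacksquare
\end{aligned}$$

## 4. Achievability

**Proposition B.** *For every test channel, every triple with $R_k>r_k$ for $k=1,2,3$ is achievable at $(\Delta_x,\Delta_z)$.*

We first describe how to send one sample from a finite set $\mathcal S$. Fix an integer $M\ge1$ and a real number $L\ge1$. The parties share an infinite sequence of *darts*: independent uniform points $(s,m,h)$ of $\mathcal S\times[M]\times[0,L]$. We call the coordinates the symbol, the label and the height.

- The sender holds a pmf $\sigma$ on $\mathcal S$. It takes the first dart with $h<\sigma(s)$, outputs its symbol and sends its label.
- A receiver holds its own pmf $\rho$ on $\mathcal S$. It takes the first dart that has the received label and satisfies $h<L\rho(s)$, and outputs its symbol.

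These darts exist almost surely.

**Lemma 2.** *Suppose there are at most two receivers, and that a symbol $s$ satisfies $\sigma(s)\le L\rho(s)$ for each receiver's pmf $\rho$. Then all parties output $s$ with probability at least*
$$\sigma(s)\,\frac{M}{M+2L}.$$

*Proof.* Measure area by counting symbols and labels and taking length in the height. Fix a label $m$. The sender's acceptance region has area $M$, and each receiver's region for label $m$ has area $L$. All these regions contain the segment $\{s\}\times\{m\}\times[0,\sigma(s))$.

The first dart in the union of the regions is uniform on that union. It therefore lies in the segment with probability at least $\sigma(s)/(M+2L)$. In that case the sender sends $m$ and everyone outputs $s$. These events are disjoint for different $m$, so their probabilities add. ∎

*Proof of Proposition B.* Fix $\varepsilon>0$ and numbers $R_k'$ with $r_k<R_k'<R_k$. Put $M_k=\lfloor2^{nR_k}\rfloor$ and $L_k=2^{nR_k'}$, so that
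$$\gamma_n:=\prod_{k=1}^3\frac{M_k}{M_k+2L_k}\longrightarrow1.$$
Bold letters denote sequences of length $n$, and $p$ is extended to them as a product.

*The code.* Run the sampling procedure three times with independent dart sequences, also independent of the sources. Stage $k$ uses $(M_k,L_k)$ and the pmfs below, and the label sent is $T_k$.

| Stage | $\mathcal S$ | Sender | Receivers |
|---|---|---|---|
| 1 | $\mathcal U^n$ | helper: $p(\mathbf u\mid\mathbf y)$ | Z: $p(\mathbf u\mid\mathbf z)$; X: $p(\mathbf u\mid\mathbf x)$ |
| 2 | $\mathcal V^n$ | Z: $p(\mathbf v\mid\mathbf u,\mathbf z)$ | X: $p(\mathbf v\mid\mathbf u,\mathbf x)$ |
| 3 | $\mathcal W^n$ | X: $p(\mathbf w\mid\mathbf u,\mathbf v,\mathbf x)$ | Z: $p(\mathbf w\mid\mathbf u,\mathbf v,\mathbf z)$ |

Each party conditions on its own source and its own earlier outputs. At the end, User X applies $\hat z$ and User Z applies $\hat x$, letter by letter. For almost every choice of darts this is a code as defined in Section 1.

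*Good tuples.* Call $\omega=(\mathbf x,\mathbf y,\mathbf z,\mathbf u,\mathbf v,\mathbf w)$ *good* if both of the following hold:

- In each row $k$ of the table, the sender's entry is at most $L_k$ times each receiver's entry.
- The average distortions of $\hat x$ and $\hat z$ along $\omega$ are at most $\Delta_x+\varepsilon/2$ and $\Delta_z+\varepsilon/2$.

Under the product pmf $p(\omega)$, the logarithm of each sender-to-receiver ratio is a sum of $n$ i.i.d. terms. By (3), the means of the terms in the four ratios are
$$r_1,\qquad H(U|X)-H(U|Y),\qquad r_2,\qquad r_3.$$
The second is at most $r_1$, because the chain $U-Y-X-Z$ gives $H(U|X)\le H(U|Z)$. By the weak law of large numbers, $p(\text{good})\to1$.

*Performance.* For good $\omega$, let $E_\omega$ be the event that the sources equal $(\mathbf x,\mathbf y,\mathbf z)$ and that all participants in the three stages output $\mathbf u$, $\mathbf v$ and $\mathbf w$ respectively.

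Since $\omega$ determines all the pmfs used on this event, $E_\omega$ is an intersection of four independent events: one for the sources and one for each dart sequence. Lemma 2 gives
$$\Pr(E_\omega)\ge\gamma_n\,p(\mathbf x,\mathbf y,\mathbf z)\,p(\mathbf u|\mathbf y)\,p(\mathbf v|\mathbf u,\mathbf z)\,p(\mathbf w|\mathbf u,\mathbf v,\mathbf x)=\gamma_n\,p(\omega).$$

The events $E_\omega$ are disjoint, so their union has probability at least $\gamma_n\,p(\text{good})$, which tends to 1. By averaging, some fixed choice of darts does at least as well. Since $d_x$ and $d_z$ are bounded, the resulting deterministic code has distortions at most $\Delta_x+\varepsilon$ and $\Delta_z+\varepsilon$ for all large $n$. ∎

## 5. Alphabet sizes and the end of the proof

**Proposition C.** *Every test channel can be replaced by one satisfying (2) without increasing any cost.*

*Proof.* Let $S$ be $U$, then $V$, then $W$. Let $A$ be the input of its kernel in (1), namely $Y$, $(U,Z)$ or $(U,V,X)$. Discard any letter $s$ with $p(s|a)=0$ for all $a$.

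Consider replacing $p(s|a)$ by $\lambda_s\,p(s|a)$, where $\lambda_s\ge0$ and $\sum_s\lambda_s\,p(s|a)=1$ for every $a$. This multiplies the joint pmf by $\lambda_s$. It preserves the law of the variables preceding $S$ in (1), and the conditional law of all variables given $S$. Write the rates as
$$H(Y|Z)-H(Y|U,Z),\quad H(Z|U,X)-H(Z|U,V,X),\quad H(X|U,V,Z)-H(X|U,V,W,Z).$$
Each entropy here either involves only variables preceding $S$ or is conditioned on $S$. So the rates, like the distortions, are affine in $\lambda$. At most $\ell$ costs can vary, where $\ell=5,4,2$ for $S=U,V,W$.

Suppose $|\mathcal S|>|\mathcal A|+\ell-1$. Then some nonzero direction $\delta\in\mathbb R^{\mathcal S}$ satisfies the $|\mathcal A|$ equations $\sum_s\delta_s\,p(s|a)=0$ and keeps $\ell-1$ of those costs constant. The equations force $\delta$ to have entries of both signs. Choose the sign of $\delta$ so that the remaining cost does not increase along it.

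Follow $\lambda=\mathbf 1+t\delta$ from $t=0$ until an entry first vanishes, and delete the letters whose entries vanish. Repeating this gives $|\mathcal S|\le|\mathcal A|+\ell-1$, which is (2). ∎

*Proof of the theorem.* The "if" direction follows from Proposition B, because $\mathcal R^O(D_x,D_z)$ is closed.

For the other direction, fix alphabets for which (2) holds with equality, allowing unused letters. Let $\mathcal K\subset\mathbb R^5$ be the set of cost vectors of test channels on these alphabets. The kernels range over a compact set, there are finitely many reconstruction functions, and the costs are continuous. Hence $\mathcal K$ is compact, and $\mathcal K+[0,\infty)^5$ is closed.

If $(R_1,R_2,R_3)$ is achievable, Propositions A and C put $(R_1,R_2,R_3,D_x+\varepsilon,D_z+\varepsilon)$ in this closed set for every $\varepsilon>0$. The set therefore contains $(R_1,R_2,R_3,D_x,D_z)$ for every achievable triple, and for every limit of such triples. ∎

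**Remark.** Lemma 1 places $Y^n$ on the same side as $X^n$. Section 3 therefore holds word for word if $f_3$ and $g_2$ may also depend on $Y^n$. Revealing the helper's entire observation to User X does not enlarge the region. For one-way communication this is shown in [1, Section IX].
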